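# A short proof of the Shen–Tang representation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen and Tang characterized the fixed points of the Isbell adjunction induced by a quantale-enriched two-variable adjunction. We prove their theorem in full generality, directly from the definitions. A two-line computation shows that the fixed points are exactly the weighted limits of the functors $x\searrow\varphi(-,b)$, and each direction of the theorem then follows in a few lines. The proof uses no tensors, generalized Yoneda embeddings, Kan extensions or earlier representation theorems. It also shows that the completeness condition in the characterization can be weakened to completeness of the underlying preorder.

## 1. The theorem and its known proofs

Let $(V,\otimes,k)$ be a commutative quantale with residuation $\to$. "Category" and "functor" mean $V$-category and $V$-functor. In a category $C$, write $c\le c'$ if $k\le C(c,c')$, and $c\cong c'$ if $c\le c'\le c$. The functor category $Y^D$ has homs $Y^D(\mu,\nu)=\bigwedge_d Y(\mu d,\nu d)$.

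Let $f=(f_i)_{i\in I}$ be a family of objects of $C$, and let $w\colon I\to V$ be any map. An object $\ell$ is a *limit of $f$ with weight $w$*, written $\ell=\lim_w f$, if
$$C(c,\ell)=\bigwedge_i\big(w_i\to C(c,f_i)\big)\qquad\text{for all }c\in C.$$
This determines $\ell$ up to isomorphism. The category $C$ is *complete* if all limits exist. The family $f$ is *codense* if every object of $C$ is a limit of $f$, and *dense* if it is codense in $C^{\mathrm{op}}$. These notions agree with those of [9], as checked in the appendix. A limit with constant weight $k$ is a meet in the underlying preorder. So in a complete category, $C(c,\bigwedge_i f_i)=\bigwedge_i C(c,f_i)$.

Fix categories $X,Y,Z$, with $X$ and $Y$ complete. Fix also a *two-variable adjunction*, that is, functors
$$\circledast\colon X\otimes Y\to Z,\qquad \swarrow\colon Z\otimes Y^{\mathrm{op}}\to X,\qquad \searrow\colon X^{\mathrm{op}}\otimes Z\to Y$$
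such that
$$Z(x\circledast y,z)=X(x,z\swarrow y)=Y(y,x\searrow z).$$
For a functor $\varphi\colon A^{\mathrm{op}}\otimes B\to Z$, and for $\mu\in Y^{A^{\mathrm{op}}}$ and $\lambda\in X^B$, put
$$(\varphi_\uparrow\mu)b=\bigwedge_a\varphi(a,b)\swarrow\mu a,\qquad (\varphi^\downarrow\lambda)a=\bigwedge_b\lambda b\searrow\varphi(a,b).$$
Let $\mathsf M\varphi$ be the full subcategory of $Y^{A^{\mathrm{op}}}$ on those $\mu$ with $\varphi^\downarrow\varphi_\uparrow\mu\cong\mu$.

> **Theorem** (Shen–Tang [9, Theorem 6.2]). A category $C$ is equivalent to $\mathsf M\varphi$ if and only if $C$ is complete and there are a dense functor $\alpha\colon A\otimes Y\to C$ and a codense functor $\beta\colon B\otimes X^{\mathrm{op}}\to C$ such that, for all $a,b,x,y$,
> $$C\big(\alpha(a,y),\beta(b,x)\big)=Z\big(x\circledast y,\varphi(a,b)\big).\tag{$*$}$$

In [9], $Z$ is also assumed complete. This will not be needed.

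### Previous results

The prototype is Wille's basic theorem on concept lattices [3]. The case $V=\mathbf 2$ corresponds to the representation theorem for multi-adjoint concept lattices [8]. For $V$-valued $\varphi$, see Shen–Zhang [10, Theorem 4.16] and Lai–Shen [6, Corollary 7.9]. Kurz and Tzimoulis [5, Theorem 5.20] recently gave a characterization of the same type for canonical extensions, again for quantale-valued relations.

I know of two proofs of the full theorem, both in [9].

1. **The direct proof** uses tensors to construct substitutes for the Yoneda embeddings,
$$\iota\colon A\otimes Y\to Y^{A^{\mathrm{op}}},\qquad \iota^\dagger\colon B\otimes X^{\mathrm{op}}\to(X^B)^{\mathrm{op}}.$$
It proves their functoriality, their (co)density and a generalized Yoneda lemma, and then transports them through the adjunction $\varphi_\uparrow\dashv\varphi^\downarrow$. For the converse, separate computations show that $\mu\mapsto\bigvee_a\alpha(a,\mu a)$ is fully faithful and essentially surjective.

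2. **The indirect proof** [9, Remark 6.4] keeps all the work on $\iota$ and $\iota^\dagger$. It obtains the converse from the general representation theorem [6, Theorem 5.1], which in turn rests on Kan extensions and on another representation theorem.

### What is new

The contribution is the proof in Section 3. It replaces the theory of $\iota$ and $\iota^\dagger$ by one lemma, which describes $\mathsf M\varphi$ as the set of limits of an explicit family. Its only prerequisites are the four elementary facts proved in Section 2. No cited result is used. Section 4 compares the proofs and gives two by-products.

The proof draws on known ideas. The lemma identifies $\varphi^\downarrow\varphi_\uparrow$ as a codensity monad, and the connection between dual adjunctions and codensity monads is well known for ordinary categories [2, 7]. Comparing objects by their homs from a dense family is the classical idea behind the basic theorem [3]. Our $\alpha$ is given by the usual formula for a left adjoint as a limit.

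## 2. Four elementary facts

These facts are standard (see [4]). We prove them so that the argument can be checked without references. We use the residuation rules
$$u\to\bigwedge_i v_i=\bigwedge_i(u\to v_i),\qquad \Big(\bigvee_i u_i\Big)\to v=\bigwedge_i(u_i\to v),\qquad u\to(u'\to v)=(u\otimes u')\to v .$$

**(F1) Yoneda.** $C(c,c')=\bigwedge_d\big(C(d,c)\to C(d,c')\big)$.

*Proof.* Transitivity gives $\le$, and taking $d=c$ gives $\ge$. ∎

**(F2) Canonical weights.** *If $\ell=\lim_w f$, then $w_i\le C(\ell,f_i)$ for all $i$, and $\ell$ is also the limit of $f$ with weight $i\mapsto C(\ell,f_i)$.*

*Proof.* Putting $c=\ell$ in the definition gives the inequality. Hence
$$C(c,\ell)\le\bigwedge_i\big(C(\ell,f_i)\to C(c,f_i)\big)\le\bigwedge_i\big(w_i\to C(c,f_i)\big)=C(c,\ell).\qquad∎$$

Applied in $C^{\mathrm{op}}$, this shows that $f$ is dense if and only if
$$C(c,c')=\bigwedge_i\big(C(f_i,c)\to C(f_i,c')\big)\qquad\text{for all }c,c'.\tag{D}$$

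**(F3) Iterated limits.** *A limit of limits of $f$ is a limit of $f$.*

*Proof.* By the residuation rules, the limit of $(\lim_{w^j}f)_j$ with weight $v$ is the limit of $f$ with weight $i\mapsto\bigvee_j v_j\otimes w^j_i$. ∎

**(F4) Pointwise limits.** *If $Y$ is complete, then so is $Y^D$, and its limits are computed pointwise.*

*Proof.* Given functors $\mu_i$ and a weight $w$, put $\ell d=\lim_w(\mu_i d)_i$. By (F2),
$$w_i\otimes D(d,d')\le Y(\ell d,\mu_i d)\otimes Y(\mu_i d,\mu_i d')\le Y(\ell d,\mu_i d').$$
So $D(d,d')\le Y(\ell d,\ell d')$, and $\ell$ is a functor. Moreover,
$$Y^D(\nu,\ell)=\bigwedge_{d,i}\big(w_i\to Y(\nu d,\mu_i d)\big)=\bigwedge_i\big(w_i\to Y^D(\nu,\mu_i)\big).\qquad∎$$

In particular $\varphi_\uparrow\mu$ and $\varphi^\downarrow\lambda$ are functors, being pointwise meets of functors.

## 3. Proof of the theorem

Write $P=Y^{A^{\mathrm{op}}}$ and $M=\mathsf M\varphi$. Since $\varphi$ and $\searrow$ are functors, so is
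$$\rho\colon B\otimes X^{\mathrm{op}}\to P,\qquad \rho(b,x)=x\searrow\varphi(-,b).$$
The two-variable adjunction gives
$$Y\big(y,\rho(b,x)a\big)=Z\big(x\circledast y,\varphi(a,b)\big)=X\big(x,\varphi(a,b)\swarrow y\big).\tag{1}$$

**Lemma.** *The objects of $M$ are exactly the limits of $\rho$ in $P$.*

*Proof.* Putting $y=\mu a$ in (1) and taking the meet over $a$ gives
$$P\big(\mu,\rho(b,x)\big)=X\big(x,(\varphi_\uparrow\mu)b\big).\tag{2}$$
By definition, $\varphi^\downarrow\lambda=\bigwedge_b\rho(b,\lambda b)$. So for all $\mu,\nu\in P$, (2) and (F1) give
$$P(\nu,\varphi^\downarrow\varphi_\uparrow\mu)=\bigwedge_b X\big((\varphi_\uparrow\mu)b,(\varphi_\uparrow\nu)b\big)=\bigwedge_{b,x}\Big(P\big(\mu,\rho(b,x)\big)\to P\big(\nu,\rho(b,x)\big)\Big).$$
Thus $\varphi^\downarrow\varphi_\uparrow\mu$ is the limit of $\rho$ with weight $P(\mu,\rho-)$. Every fixed point is therefore a limit of $\rho$. Conversely, every limit of $\rho$ is a fixed point by (F2). ∎

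### Sufficiency

Let $C,\alpha,\beta$ satisfy the conditions of the theorem. For each weight $w\colon B\times X\to V$, put
$$c_w=\lim\nolimits_w\beta\in C,\qquad \mu_w=\lim\nolimits_w\rho\in M.$$
By $(*)$, (1) and (F4),
$$C\big(\alpha(a,y),c_w\big)=\bigwedge_{b,x}\Big(w(b,x)\to Z\big(x\circledast y,\varphi(a,b)\big)\Big)=Y(y,\mu_w a).\tag{3}$$
Since $\alpha$ is dense, (D), (3) and (F1) give
$$C(c_w,c_{w'})=\bigwedge_{a,y}\big(Y(y,\mu_w a)\to Y(y,\mu_{w'}a)\big)=M(\mu_w,\mu_{w'}).\tag{4}$$
Up to isomorphism, the $c_w$ exhaust $C$ because $\beta$ is codense, and the $\mu_w$ exhaust $M$ by the Lemma. Choose a weight for each object of $C$ and of $M$. By (4), the resulting maps $c_w\mapsto\mu_w$ and $\mu_w\mapsto c_w$ preserve homs and are mutually inverse up to isomorphism. Hence $C\simeq M$.

### Necessity

An equivalence preserves homs and is surjective up to isomorphism, so it transports all the stated conditions. We may therefore take $C=M$.

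By the Lemma and (F3), $M$ is closed under limits in $P$. So $M$ is complete, with pointwise limits. It contains each $\rho(b,x)$, which is the limit of $\rho$ with weight $k$ at $(b,x)$ and $\bot$ elsewhere. By the Lemma, $\beta:=\rho$ is codense in $M$.

Let $\alpha(a,y)$ be the limit of the family of all $\mu\in M$, with weight $\mu\mapsto Y(y,\mu a)$. Then $y\le\alpha(a,y)a$, because
$$Y\big(y,\alpha(a,y)a\big)=\bigwedge_{\mu\in M}\big(Y(y,\mu a)\to Y(y,\mu a)\big)\ge k.$$
Together with (F2), this gives, for every $\mu\in M$,
$$Y(y,\mu a)\le M\big(\alpha(a,y),\mu\big)\le Y\big(\alpha(a,y)a,\mu a\big)\le Y(y,\mu a).$$
Therefore
$$M\big(\alpha(a,y),\mu\big)=Y(y,\mu a).\tag{5}$$
The three remaining conditions follow from (5).

- **Equation $(*)$.** Take $\mu=\rho(b,x)$ and use (1).
- **Density of $\alpha$.** By (5), condition (D) reads $M(\mu,\nu)=\bigwedge_{a,y}\big(Y(y,\mu a)\to Y(y,\nu a)\big)$. This holds by (F1).
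- **Functoriality of $\alpha$.** Take $\mu=\alpha(a',y')$, so that $y'\le\mu a'$. Then
$$Y(y,y')\otimes A(a,a')\le Y(y,\mu a')\otimes Y(\mu a',\mu a)\le Y(y,\mu a)=M\big(\alpha(a,y),\alpha(a',y')\big).$$

This proves the theorem. ∎

## 4. Comparison and by-products

The table lists the ingredients of the earlier proofs, numbered as in [9], and what takes their place.

| Ingredient in [9] | Here |
|---|---|
| Tensors, cotensors and Stubbe's criteria for completeness and adjointness (4.1, 4.2) | Not used |
| Construction, functoriality and (co)density of $\iota,\iota^\dagger$ (4.3, 4.7) | Not used |
| Composition of dense functors with adjoints (4.6) | Not used |
| Generalized Yoneda lemma, and computation of $\varphi_\uparrow\iota$ and $\varphi^\downarrow\iota^\dagger$ (4.8, 6.3) | Equation (5) |
| The enriched Isbell adjunction, and the theory of closure operators (5.1, 6.1) | The Lemma and (F3) |
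| The computations for full faithfulness and essential surjectivity, or [6, Theorem 5.1] | Equations (3) and (4) |

The earlier proofs also use (F1), (D) and the completeness of functor categories. So Section 2 adds no background beyond the one-line fact (F3).

The argument also proves sufficiency under weaker hypotheses.

**Corollary 1.** *Let $C$ be a category whose underlying preorder has all meets. Let $\alpha\colon A\times Y\to C$ be a dense family and $\beta\colon B\times X\to C$ a codense family satisfying $(*)$, neither assumed functorial. Then $C\simeq\mathsf M\varphi$. In particular, $C$ is complete.*

*Proof.* For $c\in C$, choose $w$ with $c=\lim_w\beta$ and put $Ec=\mu_w$. Equations (3) and (4) hold for all weights whose limits exist in $C$, and they do not use functoriality of $\alpha$ or $\beta$. So $E\colon C\to M$ preserves homs, and $Y(y,(Ec)a)=C(\alpha(a,y),c)$.

Given $\mu\in M$, put $\lambda=\varphi_\uparrow\mu$, and let $c$ be a greatest lower bound of the objects $\beta(b,\lambda b)$. By $(*)$ and (1),
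$$y\le(Ec)a\iff\forall b\colon\ \alpha(a,y)\le\beta(b,\lambda b)\iff\forall b\colon\ y\le\rho(b,\lambda b)a\iff y\le(\varphi^\downarrow\lambda)a.$$
Thus $Ec\cong\varphi^\downarrow\lambda\cong\mu$. So $E$ is surjective up to isomorphism, and hence is an equivalence. ∎

The Lemma also reduces $\mathsf M\varphi$ to the classical $V$-valued construction. This is an enriched analogue of Bělohlávek's reduction of fuzzy concept lattices to ordinary ones [1].

**Corollary 2.** *Put $S=A\otimes Y$, $T=B\otimes X^{\mathrm{op}}$ and $R\big((a,y),(b,x)\big)=Z(x\circledast y,\varphi(a,b))$. Then $\mathsf M\varphi$ is equivalent to the ordinary Isbell nucleus of the distributor $R$, namely*
$$\mathsf MR=\Big\{\bigwedge_t\big(wt\to R(-,t)\big)\ \Big|\ w\in V^T\Big\}\subseteq V^{S^{\mathrm{op}}}.$$

*Proof.* Take $\alpha\colon S\to M$ as in the proof of necessity. By (D), the map $\mu\mapsto M(\alpha-,\mu)$ preserves homs. By (3), it sends $\lim_w\rho$ to $\bigwedge_t(wt\to R(-,t))$. By the Lemma and (F2), the objects of $M$ are exactly the $\lim_w\rho$ with $w\in V^T$. So the image of the map is $\mathsf MR$. ∎

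## Appendix: agreement with the definitions in [9]

In [9], $C$ is complete if $\inf\lambda:=\lim_\lambda 1_C$ exists for every functor $\lambda\colon C\to V$. A functor $f\colon I\to C$ is codense if every object has the form $\inf f^\to w$ for some functor $w\colon I\to V$, where
$$(f^\to w)d=\bigvee_i w_i\otimes C(f_i,d).$$

For an arbitrary family $f$ and weight $w$, this formula still defines a functor $C\to V$. The residuation rules and (F1) in $C^{\mathrm{op}}$ give
$$\bigwedge_d\big((f^\to w)d\to C(c,d)\big)=\bigwedge_i\big(w_i\to C(c,f_i)\big).$$
Hence $\inf f^\to w=\lim_w f$, each side existing when the other does, and the two notions of completeness agree. By (F2), the weight of any limit $\ell$ of a functor $f$ can be replaced by the functor $C(\ell,f-)$. So the two notions of codensity agree, and dually so do those of density.

## References

1. R. Bělohlávek, *Reduction and a simple proof of characterization of fuzzy concept lattices*, Fundamenta Informaticae 46 (2001), 277–285.
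2. I. Di Liberti, *Codensity: Isbell duality, pro-objects, compactness and accessibility*, arXiv:1910.01014.
3. B. Ganter and R. Wille, *Formal Concept Analysis: Mathematical Foundations*, Springer, 1999.
4. G. M. Kelly, *Basic Concepts of Enriched Category Theory*, Cambridge University Press, 1982.
5. A. Kurz and A. Tzimoulis, *Canonical extensions of quantale-enriched categories*, arXiv:2605.26809.
6. H. Lai and L. Shen, *Fixed points of adjoint functors enriched in a quantaloid*, Fuzzy Sets and Systems 321 (2017), 1–28; arXiv:1601.00239.
7. F. Lenke, N. Wittrock, S. Milius and H. Urbat, *Demystifying codensity monads via duality*, 2026.
8. J. Medina, M. Ojeda-Aciego and J. Ruiz-Calviño, *Formal concept analysis via multi-adjoint concept lattices*, Fuzzy Sets and Systems 160 (2009), 130–144.
9. L. Shen and X. Tang, *Isbell adjunctions and Kan adjunctions via quantale-enriched two-variable adjunctions*, Applied Categorical Structures, doi:10.1007/s10485-021-09654-w.
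10. L. Shen and D. Zhang, *Categories enriched over a quantaloid: Isbell adjunctions and Kan adjunctions*, Theory and Applications of Categories 28 (2013), 577–615; arXiv:1307.5625.
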